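\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{conj}[theo]{Conjecture}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}

\title{The perfect 1-factorisation conjecture holds asymptotically\\ in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kotzig conjectured that every complete graph of even order splits into perfect matchings any two of which form a Hamilton cycle. Cheng and Sgueglia recently proved an asymptotic version by an arithmetic construction. We show that their conclusion needs no arithmetic structure: for even $n$ and $\log^8 n\le d\le n^{1-\eps}$, almost every $d$-regular graph on $n$ vertices has a $1$-factorisation in which $(1-o(1))d$ of the matchings pairwise form Hamilton cycles. In the same range of degrees, the largest such family in $G(n,p)$ has size $(1-o(1))np$. We also show that $k\le n^{1-\eps}$ independent random perfect matchings pairwise form Hamilton cycles with probability $n^{-k(k-1)/4}e^{O(k^2)}$.
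\end{abstract}

\section{Introduction}
A \emph{$1$-factorisation} of a graph is a decomposition of its edges into perfect matchings. Two perfect matchings are a \emph{perfect pair} if their union is a Hamilton cycle, and a \emph{Kotzig family} is a set of perfect matchings in which all pairs are perfect. The name comes from the \emph{perfect $1$-factorisation conjecture} of Kotzig~\cite{Kotzig}.

\begin{conj}\label{conj:kotzig}
If $n\ge4$ is even, then some $1$-factorisation of $K_n$ is a Kotzig family.
\end{conj}

This is known when $n-1$ is prime~\cite{Kotzig}, when $n/2$ is prime~\cite{Anderson}, and for finitely many other orders. Cheng and Sgueglia~\cite{CS} proved that $K_n$ has a $1$-factorisation containing a Kotzig family of size $(1-o(1))n$. These general results all rest on explicit constructions modulo a prime.

One would like to know whether large Kotzig families are an accident of arithmetic or a property of typical graphs. Wormald~\cite{Wormald} conjectured the analogue of Conjecture~\ref{conj:kotzig} for random regular graphs of fixed degree $d\ge 3$. For fixed $k$, Glock and Sgueglia~\cite{GS} found Kotzig families of size $k$ in $G(n,C_k\log n/n)$, and Glock, Lichev and Sgueglia~\cite{GLS} determined the hitting time for this property. The difficulty for large $k$ is that exchanging two edges of one matching is expected to break about half of the $k-1$ Hamilton cycles that contain it. Local repairs therefore become exponentially rare.

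We prove the conclusion of Cheng and Sgueglia for almost all regular graphs, with degrees from polylogarithmic to almost linear. Throughout, $n$ is even, and \emph{with high probability} means with probability tending to $1$ as $n\to\infty$.

\begin{theo}\label{theo:main}
Let $\eps>0$ be fixed and $\log^8n\le d\le n^{1-\eps}$. With high probability, a uniformly random $d$-regular graph on $n$ vertices has a $1$-factorisation containing a Kotzig family of size at least $(1-\eps)d$.
\end{theo}

We find the Kotzig family inside a binomial random graph, for which our result is as follows.

\begin{theo}\label{theo:gnp}
Let $\eps>0$ be fixed and $\log^7n\le np\le n^{1-\eps}$. With high probability, $G(n,p)$ contains a Kotzig family of size at least $(1-\eps)np$.
\end{theo}

This is asymptotically best possible, since the members of a Kotzig family are edge-disjoint.

The method also counts Kotzig families. Two random perfect matchings of $K_n$ are a perfect pair with probability $\Theta(n^{-1/2})$. We show that these events are independent up to a constant factor per pair. For fixed $k$ this is due to Glock and Sgueglia~\cite{GS}, and for $k=3$ to Kim and Wormald~\cite{KW}.

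\begin{theo}\label{theo:count}
Let $\eps>0$ be fixed, $n$ be large and $k\le n^{1-\eps}$. Then $k$ independent uniformly random perfect matchings of $K_n$ are pairwise perfect with probability $n^{-k(k-1)/4}e^{O_\eps(k^2)}$.
\end{theo}

We remark that our argument does not reach linear degrees and does not make all pairs of the $1$-factorisation perfect. In particular, it does not settle Conjecture~\ref{conj:kotzig}.

The main idea is to compare the event that two matchings form a Hamilton cycle with the local event that they form no cycle of bounded length. We show that a well-spread weighting of the perfect matchings can hardly tell these events apart, once both are normalised (Lemma~\ref{lemma:key}). The error is small enough that Hamiltonicity conditions can be exchanged for local ones $n^{1-\eps}$ times in succession.

\section{Proof of Theorem~\ref{theo:count}}\label{sec:count}
We build Kotzig families one matching at a time, so we need to understand the common perfect partners of given matchings. Roughly, we show that these are as numerous and as evenly distributed as one expects, unless one of the given matchings lies in a tiny set determined by the others.

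Let $\Omega_m$ be the set of perfect matchings on $2m$ given vertices. For $M_1,\dots,M_k\in\Omega_m$, not necessarily distinct, and $I\subseteq[k]$, let $\cA(I)$ be the set of $P\in\Omega_m$ that form a perfect pair with $M_i$ for all $i\in I$. We write $I-i$ for $I\setminus\{i\}$.

\begin{prop}\label{prop:typical}
For every $0<\xi\le1/10$ there is $C$ such that the following holds for all large $m$ and all $k\le m^{1-5\xi}$. Given $M_1,\dots,M_k\in\Omega_m$, one can define sets $\cE_1,\dots,\cE_k\subseteq\Omega_m$, each of density at most $\exp(-m^{1-2\xi}/4)$, where $\cE_i$ depends only on $(M_{i'})_{i'\ne i}$. If $M_i\notin\cE_i$ for all $i$, then
\begin{itemize}
\item[\rm(T1)] $C^{-1}m^{-1/2}|\cA(I-i)|\le|\cA(I)|\le Cm^{-1/2}|\cA(I-i)|$ whenever $i\in I\subseteq[k]$;
\item[\rm(T2)] a uniformly random member of $\cA([k])$ contains any given matching $\tau$ with probability at most $(12/m)^{|\tau|}$.
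\end{itemize}
\end{prop}

We call a sequence with properties (T1) and (T2) \emph{typical}. Theorem~\ref{theo:count} follows by an induction on ratios, in the spirit of Rosenfeld~\cite{Rosenfeld}.

\begin{proof}[Proof of Theorem~\ref{theo:count}]
Assume $\eps<1$ and put $m=n/2$ and $\xi=\eps/10$. Let $z_k$ be the probability in question, with $z_0=z_1=1$. It suffices to show, by induction on $k\ge1$, that
\[
\tfrac12(C\sqrt m)^{-k}\le z_{k+1}/z_k\le2(C/\sqrt m)^k .
\]
The probability that $M_1,\dots,M_k$ are pairwise perfect but not typical is at most
$kz_{k-1}\exp(-m^{1-2\xi}/4)$. This is at most $m^{-k}z_k$, because $z_{k-1}\le m^kz_k$ by induction. For a typical sequence, (T1) shows that the density of $\cA([k])$ is between $(C\sqrt m)^{-k}$ and $(C/\sqrt m)^k$. Both inequalities follow.
\end{proof}

We now prepare the proof of Proposition~\ref{prop:typical}. Implicit constants may depend on $\xi$, and $m$ is large. Expectations, inner products and norms refer to uniform probability measures unless we say otherwise. A random $P\in\Omega_m$ contains a given matching with $j$ edges with probability
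\[
u_m(j):=\prod_{x=0}^{j-1}\frac1{2m-2x-1}\le(e/m)^j .
\]
For $f\colon\Omega_m\to\R$ and a matching $\tau$ with $j$ edges, put $D_jf(\tau):=\E[f(P)\mid\tau\subseteq P]$. We say that $f$ is \emph{$(B,\kappa)$-flat} if $D_j|f|\le Be^{\kappa j}$ everywhere, for all $0\le j\le m$.

In a union of two matchings, the \emph{size} of a cycle is half its length, and a common edge is a cycle of size one. For $M\in\Omega_m$ and a matching $\tau$, let $M/\tau$ be the perfect matching on the vertices missed by $\tau$ that joins the two ends of each path of $M\cup\tau$. This is the reduction used in~\cite{GS}. By symmetry, $M/\tau$ is uniform if $M$ is.

Let $Y_\ell(M,P)$ be the number of cycles of size $\ell$ in $M\cup P$. For a partition $\alpha$ with $r_\ell$ parts equal to $\ell$, put $N_\alpha:=\prod_\ell\binom{Y_\ell}{r_\ell}$. If $|\alpha|=j\le m$, then listing and orienting the edges of $M$ along the cycles gives
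\begin{equation}\label{eq:moments}
\E_PN_\alpha(M,P)=\prod_\ell\frac1{(2\ell)^{r_\ell}r_\ell!}\cdot\prod_{x=0}^{j-1}\frac{2m-2x}{2m-2x-1}.
\end{equation}
The last product is at most $2^j$, and is $1+O(j/m)$ when $j\le m/2$.

Given a constant $g$, call a cycle \emph{short} if its size is at most $g$. Let $h(M,P)$ be the indicator that $M\cup P$ is a Hamilton cycle, and $s(M,P)$ the indicator that it has no short cycle. Their means on $\Omega_m$ are
\[
\gamma_m=\prod_{x=1}^{m-1}\frac{2x}{2x+1}\qquad\text{and}\qquad
\gamma'_m=\exp\Big(-\sum_{\ell\le g}\frac1{2\ell}\Big)+O(1/m),
\]
the second by~\eqref{eq:moments} and inclusion--exclusion. Hence $\beta_m:=\gamma_m/\gamma'_m$ satisfies
\begin{equation}\label{eq:beta}
\beta_m=\Theta(m^{-1/2})\qquad\text{and}\qquad\beta_{m-j}/\beta_m=e^{O(j/m)}\quad\text{for }0\le j\le m/2 .
\end{equation}
Put $H:=h/\gamma_m$ and $S:=s/\gamma'_m$. A kernel $K$ acts on functions by $Kf(M):=\E_P[K(M,P)f(P)]$. Our key lemma, proved in Section~\ref{sec:key}, compares $H$ with $S$.

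\begin{lemma}\label{lemma:key}
For every $0<\xi\le1/10$ there is $g$ such that the following holds for large $m$. If $f\colon\Omega_m\to\R$ is $(B,m^{-\xi})$-flat, then $|Hf(M)-Sf(M)|\le Bm^{-2}$ for all $M$ outside a set of density at most $2\exp(-m^{1-2\xi})$.
\end{lemma}

Fix this $g$, put $\kappa:=m^{-\xi}$, and let $M_1,\dots,M_k$ be as in Proposition~\ref{prop:typical}. Let $\cS(I)$ be the set of $P\in\Omega_m$ with $s(M_i,P)=1$ for all $i\in I$. These sets can be studied by switchings.

\begin{lemma}\label{lemma:switch}
There is $c=c(g)>0$ such that $|\cS(I)|\ge c|\cS(I-i)|$ for all $i\in I\subseteq[k]$. Moreover, a uniformly random member of $\cS(I)$ contains a given matching with $j\le m/2$ edges with probability at most $e^{\kappa j/2}u_m(j)$.
\end{lemma}

\begin{proof}
A \emph{switch} replaces two edges $vv',xx'$ of $P$ by $vx,v'x'$. Call it \emph{$I$-safe} if, for every $i\in I$, the distance between $\{v,v'\}$ and $\{x,x'\}$ in $M_i\cup P$ exceeds $2g$. Given $(v,v')$, at most $12gk$ choices of $(x,x')$ are unsafe. A cycle created by a switch either contains an old path from $\{v,v'\}$ to $\{x,x'\}$, or arises by merging two old cycles. So an $I$-safe switch keeps a member of $\cS(I)$ in $\cS(I)$.

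Let $n_y$ be the number of $P\in\cS(I-i)$ that form exactly $y$ short cycles with $M_i$, and put $n_{-1}=0$. For $y\ge1$, such a $P$ has at least $ym$ switches that are $(I-i)$-safe, with $vv'$ on one of these cycles and $xx'$ off that cycle. Each produces some $P'$ with $y-1$ or $y-2$ short cycles. The switch is determined by $P'$ and $(v,v')$, and $v,v'$ are at distance less than $2g$ in $M_i\cup P'$. Thus $yn_y\le8g(n_{y-1}+n_{y-2})$. This gives $\sum_yn_y=O(n_0)$, which is the first assertion.

Now let $\tau$ have $j<m/2$ edges and miss $v$ and $v'$. Each $P\in\cS(I)$ containing $\tau\cup\{vv'\}$ can be switched to at least $2(m-j-1)-12gk$ members of $\cS(I)$ that contain $\tau$ but not $vv'$, and no matching arises twice. So, among the members of $\cS(I)$ containing $\tau$, the proportion containing $vv'$ is at most
\[
\frac1{2m-2j-1-12gk}\le\frac{e^{\kappa/2}}{2m-2j-1}.
\]
Multiplying these bounds proves the second assertion.
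\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:typical}]
The empty sequence is typical, so let $k\ge1$. For $I'\subseteq I\subseteq[k]$, define
\[
f_{I,I'}:=\frac{|\Omega_m|}{\beta_m^{|I'|}\,|\cS(I)|}\cdot\one_{\cS(I)\cap\cA(I')} .
\]
Put $\kappa_y:=\kappa(1+y/k)/2$ and $T:=\kappa^3m$. We will show by induction on $y=|I'|$ that, if $M_i\notin\cE_i$ for all $i$, then
\begin{equation}\label{eq:ind}
|\E f_{I,I'}-1|\le y/m\qquad\text{and}\qquad D_jf_{I,I'}\le(1+y/m)e^{\kappa_yj}\quad\text{for all }j .
\end{equation}
For $I'=I$, the first bound gives $|\cA(I)|=(1+o(1))\beta_m^{|I|}|\cS(I)|$. Then (T1) follows from~\eqref{eq:beta} and Lemma~\ref{lemma:switch}. The second bound gives (T2), as $4e^{\kappa j}(e/m)^j\le(12/m)^j$ for $j\ge1$.

We first define $\cE_i$. Let $i\in I'\subseteq I$ and $y=|I'|$, and let $\tau$ be a matching with $j\le T$ edges. Consider the function $F(P'):=f_{I-i,I'-i}(\tau\cup P')$ on $\Omega_{m-j}$, which does not depend on $M_i$, and put $B:=2e^{\kappa_{y-1}j}$. We place $M$ in $\cE_i$ if, for some $(I,I',\tau)$ such that $F$ is $(B,\kappa)$-flat, we have
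\[
|HF(M/\tau)-SF(M/\tau)|>B(m-j)^{-2}.
\]
Here the kernels are those of $\Omega_{m-j}$. Since $\kappa\le(m-j)^{-\xi}$, Lemma~\ref{lemma:key} shows that the density of $\cE_i$ is at most $3^k(2m)^{2T}\cdot2\exp(-m^{1-2\xi}/2)\le\exp(-m^{1-2\xi}/4)$.

It remains to prove~\eqref{eq:ind}. Its second bound is automatic for $j>T$, since $f_{I,I'}\le(c\beta_m)^{-k}\le m^k\le e^{\kappa T/2}$. The case $y=0$ now follows from Lemma~\ref{lemma:switch}.

For $y\ge1$, choose $i\in I'$ and let $\tau$, $F$ and $B$ be as above. By induction $F$ is $(B,\kappa)$-flat. With $\chi:=|\cS(I-i)|/|\cS(I)|\le1/c$, we have
\[
f_{I,I'}=\chi\beta_m^{-1}h(M_i,\cdot)\,f_{I-i,I'-i}\qquad\text{and}\qquad
f_{I,I'-i}=\chi\,s(M_i,\cdot)\,f_{I-i,I'-i}.
\]
If $M_i\cup\tau$ has a cycle, then $D_jf_{I,I'}(\tau)=0$. Otherwise $h(M_i,\tau\cup P')=h(M_i/\tau,P')$ and $s(M_i,\tau\cup P')\ge s(M_i/\tau,P')$ for all $P'$. As $M_i\notin\cE_i$, we obtain
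\[
D_jf_{I,I'}(\tau)=\frac{\chi\gamma_{m-j}}{\beta_m}HF(M_i/\tau)
\le\frac{\beta_{m-j}}{\beta_m}\Big(D_jf_{I,I'-i}(\tau)+\frac{\chi B}{(m-j)^2}\Big).
\]
By~\eqref{eq:beta}, $\beta_{m-j}/\beta_m\le e^{\kappa j/(2k)}$. The induction hypothesis for $(I,I'-i)$ therefore gives the second bound in~\eqref{eq:ind}. For $\tau=\emptyset$ the same computation is two-sided. It gives $|\E f_{I,I'}-\E f_{I,I'-i}|=O(m^{-2})$, and hence the first bound.
\end{proof}

\section{Proof of Lemma~\ref{lemma:key}}\label{sec:key}
We use the representation theory of the symmetric group. Besides Schur's lemma and the branching rule, we need the fact that the sum of all transpositions acts on a Specht module as the sum of the contents of its diagram. We also need the following result, in which $(x,y)$ is the box in row $x$ and column $y$.

\begin{theo}[Hanlon and Wales~\cite{HW}, see also~\cite{ZJ}]\label{theo:HW}
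We have $\R^{\Omega_m}=\bigoplus_{\lambda\vdash m}V_\lambda$, where $V_\lambda$ is isomorphic to the Specht module of shape $(2\lambda_1,2\lambda_2,\dots)$. The matrix whose $(M,P)$ entry is $z$ raised to the number of cycles of $M\cup P$ acts on $V_\lambda$ as the scalar $\prod_{(x,y)\in\lambda}(z+2y-x-1)$.
\end{theo}

The \emph{level} of $\lambda$ is $m-\lambda_1$. We write $f^{=j}$ and $f^{\le j}$ for the orthogonal projections of $f$ onto the indicated levels. If $|\tau|=j$, then $\one[\tau\subseteq P]$ is invariant under the permutations of $2m-2j$ vertices, so it has no component of level above $j$. In other words, $D_j$ annihilates these levels. Since $D_j$ is equivariant, it sends distinct spaces $V_\lambda$ to orthogonal spaces. We write $(i)_j:=i(i-1)\cdots(i-j+1)$.

\begin{lemma}\label{lemma:down}
If $f\in V_\lambda$, where $\lambda\vdash m$ has level $j\le m/20$, and $i\le m/2$, then
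\[
(i)_j(4m)^{-j}\|f\|_2^2\le\|D_if\|_2^2\le(i)_j(4/m)^j\|f\|_2^2 .
\]
\end{lemma}

\begin{proof}
By Schur's lemma, $\theta_i(\lambda):=\|D_if\|_2^2$ is the same for all unit vectors $f\in V_\lambda$. We keep $m$ fixed and prove the bounds for all $\lambda\vdash w$ of level $j\le m/20$ with $m/2+i\le w\le m$, by induction on $i$. The cases $i=0$ and $j=0$ are clear.

Let $i,j\ge1$. For an edge $e$, let $f_e\colon\Omega_{w-1}\to\R$ be the restriction of $f$ to the matchings containing $e$. By the branching rule, $f_e$ lies in the sum of those $V_\nu$ for which $\nu$ is $\lambda$ minus a box. Let $\pi_\nu$ be the squared norm of its component in $V_\nu$, averaged over $e$. Then $\sum_\nu\pi_\nu=1$ and $\theta_i(\lambda)=\sum_\nu\pi_\nu\theta_{i-1}(\nu)$.

Let $A$ be the adjacency matrix of the graph joining matchings that differ by a switch. Taking the coefficient of $z^{w-1}$ in Theorem~\ref{theo:HW}, we see that its eigenvalue on $V_\lambda$ is $a(\lambda):=\sum_{(x,y)\in\lambda}(2y-x-1)$. A switch keeps $w-2$ of the $w$ edges, so $\E_e\langle f_e,Af_e\rangle=\frac{w-2}w\langle f,Af\rangle$. That is,
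\[
\sum_\nu\pi_\nu\big(a(\lambda)-a(\nu)\big)=\frac2w\,a(\lambda).
\]
The first row contributes $\lambda_1(\lambda_1-1)$ to $a(\lambda)$, and its last box contributes $2(\lambda_1-1)$. Each of the $j$ boxes in other rows contributes at most $2j$ in absolute value. Hence the total weight $\pi$ of the shapes $\nu$ of level $j-1$ satisfies
\[
\pi=\frac jw\cdot\frac{\lambda_1-1+\delta_1}{\lambda_1-1+\delta_2}\qquad\text{for some }|\delta_1|\le2j,\ |\delta_2|\le j .
\]
As $\lambda_1-1\ge8j$, we get $j/(2m)\le\pi\le4j/m$.

The upper bound now follows from $(i)_j=(i-1)_j+j(i-1)_{j-1}$. For the lower bound, put $l_j:=(i-1)_j(4m)^{-j}$ and note that $l_j\le l_{j-1}/2$. Then
\[
\theta_i(\lambda)\ge l_j+\pi(l_{j-1}-l_j)\ge l_j+\frac j{4m}\,l_{j-1}=(i)_j(4m)^{-j}.\qedhere
\]
\end{proof}

Suppose that $f$ is $(B,\kappa)$-flat with $\kappa\le1/10$, and let $1\le j\le\kappa m/2$. For $i=\lfloor j/\kappa\rfloor$ we have $\|D_if^{=j}\|_2\le\|D_if\|_\infty\le Be^j$ and $(i)_j\ge(j/(2\kappa))^j$. So Lemma~\ref{lemma:down} gives
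\begin{equation}\label{eq:level}
\|f^{=j}\|_2^2\le B^2(60\kappa m/j)^j .
\end{equation}
This is an elementary substitute for level inequalities for global functions, such as those in~\cite{KL}.

A kernel $K$ that is invariant under relabelling the vertices acts on each $V_\lambda$ as a scalar. Let $K^{\le L}$ be the invariant kernel that agrees with $K$ on levels at most $L$ and vanishes on the others. The spectrum of $h$ was studied by Curticapean, Lindzey and Nederlof~\cite{CLN}, following Raz and Spieker~\cite{RS} in the bipartite case. We need the following estimate.

\begin{lemma}\label{lemma:trunc}
Let $L$ be fixed and $\kappa=\Theta(m^{-\xi})$. If $f_1$ is $(1,\kappa)$-flat and $f_2$ is $(B,\kappa)$-flat, then $\langle f_1,(H-H^{\le L})f_2\rangle=O_L(B\kappa^L)$.
\end{lemma}

\begin{proof}
Taking the coefficient of $z$ in Theorem~\ref{theo:HW}, the eigenvalue of $H$ on $V_\lambda$ is
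\[
\eta_\lambda=\frac1{2^{m-1}(m-1)!}\prod_{(x,y)\in\lambda\setminus\{(1,1)\}}(2y-x-1).
\]
It vanishes if $(3,2)\in\lambda$. Any other shape of level $j\ge1$ has the form $(a,b,1^r)$ with $b\ge1$ and $b+r=j$, and then
\[
|\eta_\lambda|\le\frac{2^{a-1}(a-1)!\cdot2^{b-1}(b-1)!\cdot(r+1)!}{2^{m-1}(m-1)!}\le2^{-r}\binom{m-1}j^{-1}.
\]
By~\eqref{eq:level} and Cauchy--Schwarz, a level $L<j\le\kappa m/2$ thus contributes at most $B(120\kappa)^j$. For $\kappa m/2<j\le2m/3$ we have $|\eta_\lambda|\le\kappa^{\kappa m/2}$. For $j>2m/3$ we have $r>m/3$, so $|\eta_\lambda|\le2^{-m/3}$. As $\|f_1\|_2\|f_2\|_2\le Be^{2\kappa m}$, all levels above $\kappa m/2$ together contribute at most $Be^{-\kappa m}$.
\end{proof}

\begin{lemma}\label{lemma:local}
For fixed $L$ we have $H^{\le L}=\sum_{|\alpha|\le L}b_\alpha N_\alpha$ with $b_\alpha=O_L(1)$. Moreover, $H^{\le g}=S^{\le g}$.
\end{lemma}

\begin{proof}
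By~\eqref{eq:moments}, the variables $Y_1,\dots,Y_L$ converge with all moments to independent Poisson variables. So the Gram matrix of the kernels $N_\alpha$ with $|\alpha|\le L$ converges to a positive definite matrix. Each $N_\alpha(M,\cdot)$ is a sum of indicators $\one[\tau\subseteq P]$ with $|\tau|\le L$, so these kernels vanish on levels above $L$. There are as many of them as there are shapes of level at most $L$. Hence they form a basis of the invariant kernels vanishing above level $L$.

For $|\alpha|\le L$ we have $\E[H^{\le L}N_\alpha]=\E[HN_\alpha]=\one[\alpha=\emptyset]$. Thus $(b_\alpha)$ is a column of the inverse Gram matrix, and is bounded. Finally, $\E[SN_\alpha]=\one[\alpha=\emptyset]$ also holds for $|\alpha|\le g$, so $S^{\le g}=H^{\le g}$.
\end{proof}

We can now prove the key lemma. We begin by fixing a few edges so that a dense set becomes flat, a device familiar from~\cite{GLMWZ,ALWZ}.

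\begin{proof}[Proof of Lemma~\ref{lemma:key}]
We may take $B=1$. Put $\kappa:=m^{-\xi}$ and choose the constants
\[
a_1:=\lceil3/\xi\rceil,\qquad g:=\lceil2(a_1+3)/\xi\rceil,\qquad a_2:=\lceil(3g+3)/\xi\rceil,\qquad R:=2a_2+6 .
\]
Let $r:=\lceil\log m/\sqrt{\log\log m}\,\rceil$ and $J:=gr$. Note that $e^{O(J)}=m^{o(1)}$, while $r!$ exceeds every fixed power of $m$.

If the lemma fails, there is a set $X\subseteq\Omega_m$ of density at least $e^{-\kappa^2m}$ on which $(H-S)f$ has constant sign and absolute value above $m^{-2}$. Choose a matching $\sigma$ maximising $e^{-\kappa|\sigma|}D_{|\sigma|}\one_X(\sigma)$. Comparison with the empty matching gives $t:=|\sigma|\le\kappa m$. From now on, $M$ is uniformly random among the members of $X$ containing $\sigma$. Put $w:=m-t$. By maximality, the density $\mu$ of $M\setminus\sigma$ on $\Omega_w$ is $(1,\kappa)$-flat. Define the linear functional
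\[
\Lambda(\varphi):=\E_M[(H-S)\varphi(M)].
\]
We have $|\Lambda(f)|>m^{-2}$, and we will contradict this.

A \emph{system} of size $j$ is a pair $(\rho,\tau)$ of matchings with $j$ edges each that cover the same vertices. It \emph{occurs} if $\rho\subseteq M$ and $\tau\subseteq P$, where $P$ is uniform and independent of $M$. Thus the systems that occur correspond to the sets of cycles of $M\cup P$. The probability of occurrence is the \emph{weight} $W(\rho,\tau):=\Prob(\rho\subseteq M)\,u_m(j)$. We have
\begin{equation}\label{eq:total}
\binom mj(2j-1)!!\,u_m(j)=\binom mj^2\Big/\binom{2m}{2j}\le1 .
\end{equation}
Also, a random $j$-subset of $M$ has at least $a$ edges in $\sigma$ with probability at most $\binom ja\kappa^a$. Therefore
\begin{equation}\label{eq:weight}
\text{the systems of size $j$ with $|\rho\cap\sigma|\ge a$ have total weight at most $2^j\kappa^a$.}
\end{equation}

\medskip\noindent\emph{Step 1: $\Lambda$ is local.} We claim that there are coefficients $b(\rho,\tau)=O(1)$ such that every $(B,\kappa)$-flat function $\varphi$ satisfies
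\begin{equation}\label{eq:localform}
\Lambda(\varphi)=\sum_{j\le J}\ \sum_{(\rho,\tau)\text{ of size }j}b(\rho,\tau)\,W(\rho,\tau)\,D_j\varphi(\tau)+O(B\kappa^{a_2}).
\end{equation}
We treat $S$ and $H$ separately. Let $Y$ be the number of short cycles of $M\cup P$. By the Bonferroni inequalities, $s$ differs from $\sum_{y<r}(-1)^y\binom Yy$ by at most $\binom Yr$. The sum is a signed count of occurring systems of size at most $J$. By flatness and~\eqref{eq:moments}, $\E[|\varphi|\binom Yr]\le Be^{O(r)}/r!=O(B\kappa^{a_2})$. This deals with $S$.

For $H$, let $Z(P)$ be the indicator that $P\cup\sigma$ has no cycle, and put $\hat\varphi(P'):=\E[\varphi(P)Z(P)\mid P/\sigma=P']$. Then
\[
\E_M[H\varphi(M)]=(\gamma_w/\gamma_m)\langle\mu,H\hat\varphi\rangle,
\]
where the inner product is on $\Omega_w$ and $\gamma_w/\gamma_m\le2$.

We check that $\hat\varphi$ is $(B,3\kappa)$-flat. Clearly $\E|\hat\varphi|\le B$. A given set of $j\ge1$ edges of $P/\sigma$ comes from $j$ paths of $P\cup\sigma$. If these use $y\le t$ edges of $\sigma$ in total, there are at most $\binom{y+j-1}y(2t)^y$ possibilities for the paths, and each prescribes $j+y$ edges of $P$. Since $u_m(j+y)\le(2w)^{-y}u_w(j)$, we get
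\[
D_j|\hat\varphi|\le\sum_{y\ge0}\binom{y+j-1}y\Big(\frac tw\Big)^yBe^{\kappa(j+y)}=Be^{\kappa j}\Big(1-\frac{e^\kappa t}w\Big)^{-j}\le Be^{3\kappa j}.
\]
Lemmas~\ref{lemma:trunc} and~\ref{lemma:local}, with $L=a_2$, now give
\[
\langle\mu,H\hat\varphi\rangle=\E\Big[\varphi(P)\,Z(P)\sum_{|\alpha|\le a_2}b_\alpha N_\alpha(M\setminus\sigma,P/\sigma)\Big]+O(B\kappa^{a_2}).
\]
Expand $Z$ by inclusion--exclusion over the cycles of $P\cup\sigma$. The other cycles of $M\cup P$ correspond to the cycles of $(M\setminus\sigma)\cup(P/\sigma)$. Thus $Z\sum_\alpha b_\alpha N_\alpha$ counts the occurring systems with $|\rho\setminus\sigma|\le a_2$, with bounded coefficients that depend only on the system and on $\sigma$. By~\eqref{eq:weight}, those of size above $J$ contribute $O\big(B\sum_{j>J}(2e^\kappa)^j\kappa^{j-a_2}\big)=O(B\kappa^{a_2})$. This proves~\eqref{eq:localform}.

\medskip\noindent\emph{Step 2: bounding local sums.} Let $j\le J$, let $a$ be a fixed positive integer, and let $\psi$ be a function on the matchings with $j$ edges. We claim that
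\begin{equation}\label{eq:two}
\sum_{(\rho,\tau)\text{ of size }j}W(\rho,\tau)\,|\psi(\tau)|\le m^{o(1)}\big(\kappa^a\|\psi\|_\infty+m^a\|\psi\|_2\big).
\end{equation}
The systems with $|\rho\cap\sigma|\ge a$ give the first term, by~\eqref{eq:weight}. For the others, flatness of $\mu$ gives $\Prob(\rho\subseteq M)\le e^{\kappa j}m^{a-j}\le3^jm^au_m(j)$. There are $\binom mj/u_m(j)$ matchings $\tau$, and $(2j-1)!!$ choices of $\rho$ for each. So by~\eqref{eq:total} these systems contribute at most $3^jm^a\|\psi\|_1\le3^jm^a\|\psi\|_2$.

\medskip\noindent\emph{Step 3: removing the low levels.} Put $\varphi:=f-f^{\le g}$. By Lemma~\ref{lemma:local}, $\Lambda(f)=\Lambda(\varphi)$. The projection onto levels at most $g$ has a positive semidefinite kernel whose diagonal entries equal its rank. This rank is at most $(2m)^{2g}$, because $D_g$ is injective on these levels by Lemma~\ref{lemma:down}. Hence $\|f^{\le g}\|_\infty\le(2m)^{2g}\|f\|_1\le(2m)^{2g}$. So $\varphi$ is $(m^{3g},\kappa)$-flat, and the error term in~\eqref{eq:localform} is $O(m^{-3})$.

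Fix $j\le J$. By Lemma~\ref{lemma:down} and~\eqref{eq:level},
\begin{equation}\label{eq:high}
\|D_j\varphi\|_2^2\le\sum_{g<i\le j}(240J\kappa)^i\le\kappa^g .
\end{equation}
Our bound on $\|D_j\varphi\|_\infty$ is too weak for~\eqref{eq:two}, so we split $D_j\varphi$ into two parts.

Let $\Delta:=\frac1{4m}\sum(1-(v\,v'))$, where the sum is over all transpositions of the $2m$ vertices. This operator commutes with $D_j$. By the content formula, its eigenvalues on level $i$ are $i+O(i^2/m)$. At most $4jm$ transpositions move a given matching with $j$ edges. So on functions of such matchings, $\Delta$ has norm at most $2J$ as an operator on $L^\infty$.

Let $q$ be the polynomial of degree at most $J$ with $q(i)=\one[i\le g]$ for $i=0,\dots,J$. In Lagrange's formula, the $i$th basis polynomial evaluated at $\Delta$ has $L^\infty$ operator norm at most $(3J)^J/(i!\,(J-i)!)\le(6e)^J$. Hence $q(\Delta)$ has $L^\infty$ operator norm $m^{o(1)}$, and in the same way $|q'|\le m^{o(1)}$ on $[-1,J+1]$. It follows that
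\[
Q:=1-\big(1-q(\Delta)^R\big)^R
\]
has $L^\infty$ operator norm $m^{o(1)}$, and that its eigenvalues on each level $i\le J$ are $\one[i\le g]+O(m^{-R/2})$.

Write $D_j\varphi=\psi_1+\psi_2$, where $\psi_1:=(1-Q)D_jf$ and $\psi_2:=QD_jf-D_jf^{\le g}$. Since $\|D_jf\|_\infty\le2$, we have
\[
\|\psi_2\|_2=O(m^{-R/2}),\qquad\|\psi_2\|_\infty\le m^{3g},\qquad\|\psi_1\|_\infty\le m^{o(1)}.
\]
By~\eqref{eq:high}, we also have $\|\psi_1\|_2\le\kappa^{g/2}+O(m^{-R/2})$. Apply~\eqref{eq:two} to $\psi_1$ with $a=a_1$ and to $\psi_2$ with $a=a_2$. By our choice of constants, all resulting terms are at most $m^{-3+o(1)}$. Summing over $j\le J$ in~\eqref{eq:localform} gives $|\Lambda(f)|\le m^{-3+o(1)}$, a contradiction.
\end{proof}

\section{Proof of Theorems~\ref{theo:main} and~\ref{theo:gnp}}
We choose most of each matching greedily, wasting almost no edges, and finish it with Proposition~\ref{prop:typical}. As in~\cite{GS}, we pass to a random graph through spreadness. A family of sets is \emph{$\theta$-spread} if a uniformly random member contains any given set $\tau$ with probability at most $\theta^{|\tau|}$.

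\begin{theo}[Frankston, Kahn, Narayanan and Park~\cite{FKNP}]\label{theo:FKNP}
There is an absolute constant $K$ with the following property. Take a non-empty $\theta$-spread family of sets of size $m\ge2$, and select each element of the ground set independently with probability $\min\{1,K\theta\log m\}$. Then the selected set contains a member of the family with probability at least $1/2$.
\end{theo}

We also need to control the distribution of the member that we find.

\begin{lemma}\label{lemma:select}
There is a constant $K'$ such that the following holds for large $m$. Let $\cA\subseteq\Omega_m$ be non-empty and $(12/m)$-spread, and let $G'$ be a binomial random graph on the $2m$ vertices with edge probability at least $K'\log^2m/m$. Then there is a randomised rule that, given $G'$, either fails or outputs a member of $\cA$ contained in $G'$. It fails with probability at most $m^{-2}$ and outputs each member with probability at most $2/|\cA|$.
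\end{lemma}

\begin{proof}
Every $\cA'\subseteq\cA$ with $|\cA'|\ge|\cA|/2$ is $(24/m)$-spread. Applying Theorem~\ref{theo:FKNP} to $\lceil2\log_2m\rceil$ independent random subgraphs of $G'$ shows that $G'$ contains a member of $\cA'$ with probability at least $1-m^{-2}$.

Form a network as follows. Join a source to each graph $\Gamma$ with capacity $\Prob(G'=\Gamma)$. Join $\Gamma$ to each $P\in\cA$ with $P\subseteq\Gamma$, with infinite capacity. Join each $P$ to a sink with capacity $2/|\cA|$. A cut with the matchings $\cA'$ on the side of the sink has capacity at least
\[
2(1-|\cA'|/|\cA|)+\Prob(G'\text{ contains a member of }\cA')\ge1-m^{-2}.
\]
So there is a flow of value at least $1-m^{-2}$, and it defines the rule.
\end{proof}

We prove Theorem~\ref{theo:gnp} in a stronger form. Here $\mathbf J$ is the all-ones matrix, and we identify graphs with their adjacency matrices.

\begin{prop}\label{prop:gnp}
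Let $0<\eps<1$ be fixed, $\log^7n\le np\le n^{1-\eps}$ and $k=\lceil(1-\eps)np\rceil$. With high probability, $G(n,p)$ contains a Kotzig family $M_1,\dots,M_k$ such that $\sum_tM_t-\frac kn\mathbf J$ has operator norm $O(k^{1-\eps/10})$.
\end{prop}

\begin{proof}
Put $\xi:=\eps/10$, $m:=\lfloor n/(k^\xi\log^3n)\rfloor$ and $p':=2K'\log^2m/m$. Then $k\le m^{1-5\xi}$.

Give each pair of vertices an independent Poisson process of rate one on $[0,\infty)$, and a clock that starts at $0$. The pairs whose process has a point in $[0,p]$ form a copy of $G(n,1-e^{-p})$, which we regard as a subgraph of $G(n,p)$. We reveal each process only as far as its clock, so the unrevealed parts are always fresh Poisson processes.

Round $t\in[k]$ constructs $M_t$ as follows.
\begin{itemize}
\item[(a)] Start with $B_t=\emptyset$. A pair of vertices missed by $B_t$ is \emph{available} if adding it to $B_t$ creates no cycle with any $M_i$, $i<t$. Advance the clocks of all available pairs at unit speed until one meets a point, and add that pair to $B_t$. Repeat until the set $U_t$ of missed vertices has size $2m$.
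\item[(b)] If the sequence $(M_i/B_t)_{i<t}$ is not typical, stop. Otherwise advance the clocks of all pairs in $U_t$ by $p'$, and let $G'$ consist of those that meet a point. Use Lemma~\ref{lemma:select} to choose a common perfect partner $P_t\subseteq G'$ of the matchings $M_i/B_t$, and stop if the rule fails. Put $M_t:=B_t\cup P_t$.
\end{itemize}
When $r$ vertices are missed in (a), each $M_i$ forbids exactly the $r/2$ pairs of $M_i/B_t$. So the number of available pairs is $N_r=(1-O(k/m))\binom r2$. The added pair is uniform among them, and the step lasts an exponential time with mean $1/N_r$. If the process never stops, then $M_1,\dots,M_k$ is a Kotzig family.

\medskip\noindent\emph{The process does not stop.} The rule fails in some round with probability at most $km^{-2}=o(1)$. Fix $i<t$. We bound the probability that round $t$ is reached and $M_i/B_t\in\cE_i$, where $\cE_i$ is given by Proposition~\ref{prop:typical} for the sequence $(M_{i'}/B_t)_{i'<t}$.

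Consider an outcome $(B_1,P_1,\dots,B_{t-1},P_{t-1},B_t)$, with the edges of each $B_{i'}$ in the order chosen. We compare its probability with that in a second experiment. There, $B_i$ is a uniformly random ordered matching with $n/2-m$ edges and $P_i$ is a uniformly random completion, independently of all other rounds. The other rounds ignore $M_i$. They run (a) and then complete uniformly among the common perfect partners of the remaining earlier matchings, if there are any. The ratio of the original probability to the new one is a product over the rounds.
\begin{itemize}
\item A round before $i$ contributes at most $2$.
\item Round $i$ contributes at most $\prod_r(1-k/(r-1))^{-1}\le n^{2k}$ in (a). By (T1), it contributes at most $2(C\sqrt m)^k\le n^k$ in (b).
\item A later round contributes at most $\prod_r(1+r/(2N_r))\le\prod_r(1+2/r)\le n$ in (a). If it is completed, then by (T1) it contributes at most $2C\sqrt m\le n$ in (b).
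\end{itemize}
Here $r$ runs over the even integers in $(2m,n]$. So the ratio is at most $n^{5k}$. In the second experiment, $M_i/B_t$ is uniform given all other rounds, and those rounds determine $\cE_i$. Hence the process meets a sequence that is not typical with probability at most $k^2n^{5k}\exp(-m^{1-2\xi}/4)=o(1)$.

\medskip\noindent\emph{The matchings lie in $G(n,p)$.} It suffices to show that with high probability no clock passes $p$. Fix a pair $e$ and condition on the rounds before $t$. Suppose that $r$ vertices are missed, including both ends of $e$. At least $2r-3-2k$ available pairs meet $e$, so both ends survive the step with probability at most $\big(\binom{r-2}2+2k\big)/\binom r2$. Multiplying these bounds gives
\begin{equation}\label{eq:survive}
\Prob(\text{both ends of $e$ are missed when $r$ vertices remain})\le(1+O(k/m))\binom r2\Big/\binom n2 .
\end{equation}
So the expected advance of the clock of $e$ in round $t$ is at most
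\[
(1+o(1))\bigg(\frac{n/2}{\binom n2}+p'\,\frac{4m^2}{n^2}\bigg)=\frac{1+o(1)}n .
\]

With high probability no step of (a), in any round, lasts longer than $5\log n/N_r$. We may therefore truncate the durations at this value. The advance in one round is then at most $b=O(\log^2n/m)$, and the conditional expectations of the advances sum to at most $(1-\eps/2)p$. By the Chernoff bound for adapted sequences, the total advance exceeds $p$ with probability $\exp(-\Omega(p/b))$. Since $p/b=\Omega(k^{1-\xi}/\log^5n)=\Omega(\log^{1.3}n)$, a union bound over $e$ applies.

\medskip\noindent\emph{The operator norm.} If the process stops in round $t$, complete $B_t$ to $M_t$ arbitrarily. For a round that is started, let $\bar M_t$ be the expectation of $M_t$ given the earlier rounds.

By~\eqref{eq:survive}, each pair lies in $B_t$ with probability at most $(1+\delta)/n$, where $\delta=O(k/m)$, and each vertex lies in $U_t$ with probability $O(m/n)$. So the conditional expectations of $(1+\delta)\mathbf J/n-B_t$ and of $P_t$ are non-negative symmetric matrices with row sums $O(k/m+m/n)=O(k^{-\xi})$. Thus $\|\bar M_t-\mathbf J/n\|=O(k^{-\xi})$.

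The martingale differences $M_t-\bar M_t$ have norm at most $2$. By the matrix Azuma inequality~\cite{Tropp}, their sum has norm at least $x$ with probability at most $2n\exp(-x^2/(32k))$. Taking $x=k^{1-\xi}$ completes the proof.
\end{proof}

For Theorem~\ref{theo:main}, it remains to extend the Kotzig family to a $1$-factorisation. As in~\cite{CS}, we do this by showing that the leftover graph is an expander. For a regular graph $G$, let $\lambda(G)$ be the largest absolute value of an eigenvalue of $G$ on the vectors orthogonal to the all-ones vector.

\begin{theo}[Ferber and Jain~\cite{FJ}]\label{theo:FJ}
For every $\delta>0$, if $D$ is large enough, then every $D$-regular graph $G$ of even order with $\lambda(G)\le D^{1-\delta}$ has a $1$-factorisation.
\end{theo}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Assume $\eps<1$ and let $G$ be the random $d$-regular graph. We use two known facts, both valid when $\log n=o(d)$ and $d=o(n)$. First, $\lambda(G)=O(\sqrt d)$ with high probability~\cite{CGJ,TY}. Second, for $p=(1-\eps/2)d/n$ there is a coupling in which $G(n,p)\subseteq G$ with high probability~\cite{DFRS}.

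Apply Proposition~\ref{prop:gnp} with $\eps/2$ in place of $\eps$. With high probability, $G$ contains a Kotzig family $M_1,\dots,M_k$ with $(1-\eps)d\le k\le(1-\eps/2)d$ and $\lambda(\sum_tM_t)=O(d^{1-\eps/20})$. Deleting it leaves a $(d-k)$-regular graph $G_0$ with
\[
\lambda(G_0)\le\lambda(G)+\lambda\Big(\sum_tM_t\Big)=O(d^{1-\eps/20})\le(d-k)^{1-\eps/40}.
\]
By Theorem~\ref{theo:FJ}, $G_0$ has a $1$-factorisation. Adding $M_1,\dots,M_k$ to it gives the required $1$-factorisation of $G$.
\end{proof}

\end{document}
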